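\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\ff}{\boldsymbol{f}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sspan}{span}

\begin{document}

\title[Zero-level integrable modules: a short proof]
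{A short proof of the characterization of zero-level integrable modules
over twisted affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiamehr, Eswara Rao and Yousofzadeh have shown that every zero-level simple
integrable finite weight module over a twisted affine Lie superalgebra is
parabolically induced from the sum of the imaginary root spaces. We give a
short proof which treats all types at once. Weight strings for $\fsl$ show
that the support of the module is finite modulo the null root, and the theorem
follows by taking a maximum. We also show that these modules always have
bounded weight multiplicities. This removes the admissibility assumption from
the known description of the inducing module in type $A(2m,2n)^{(4)}$.
\end{abstract}

\maketitle

\section{Introduction}

The simple integrable modules with finite dimensional weight spaces over affine
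Lie algebras were determined in the 1980s by Chari and Pressley
\cite{C,CP1,CP2}. Their work has since been extended to wider classes of
modules and to affine Lie superalgebras; see \cite{RF,RZ,HL,KRY,WZ,Y} and the
references there.

An affine Lie superalgebra $\LL$ is the sum of its root spaces $\LL^\alpha$
for a finite dimensional Cartan subalgebra. The integer multiples of the null
root $\delta$ are the imaginary roots. Any other root $\alpha$ is called real
if $(\alpha,\alpha)\neq0$ and nonsingular if $(\alpha,\alpha)=0$. A weight
module with finite dimensional weight spaces is integrable when all real root
vectors are locally nilpotent on it, and it has level zero when the canonical
central element kills it. The definition says nothing about nonsingular roots.
One must nevertheless control them to find a highest weight vector, and this is
the new difficulty of the super case.

For most types there are no simple integrable modules of nonzero level; see the
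summary in \cite[\S1]{Y}. Level zero was treated for untwisted types by Eswara
Rao and Zhao \cite{RZ} and by Wu and Zhang \cite{WZ}. For twisted types,
Kiamehr, Eswara Rao and Yousofzadeh \cite[Thm.~4.4]{KRY} proved that every
zero-level simple integrable module $V$ is parabolically induced from a simple
module over $\bigoplus_{k\in\ZZ}\LL^{k\delta}$. Their proof, the only one we
know of, starts from a vector which is extremal for a subsystem of even roots,
and from a specially chosen functional $\ff$ on the span of the roots. It
minimizes the set of classes of $\ff$-positive roots that fail to kill such a
vector. If this set is nonempty, a lemma from an earlier paper shows that its
$\ff$-maximal element is real, and a recursive construction then produces an
infinite weight string.

In this paper we replace all of these steps by one observation:
\emph{the support of $V$ is finite modulo $\ZZ\delta$}. Every functional $\ff$
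with $\ff(\delta)=0$ then has a maximum on the support. A weight vector at the
maximum is killed by all $\ff$-positive root spaces, so nonsingular roots need
no attention. To prove finiteness, we use pairwise orthogonal real roots
$\beta_1,\dots,\beta_r$ as coordinates. Suppose the $i$-th coordinate of a
weight is nonzero. Weight strings bring the other coordinates to $0$ or $1$,
and one step along a root $\beta_i+4s\delta$ then puts the weight on one of
finitely many fixed lines. Each line carries finitely many weights, so the
$i$-th coordinate is bounded. The only representation theory involved is that
of $\fsl$ and the PBW theorem.

The ingredients have precedents for affine Lie algebras, where the finiteness
statement can be read off from the classification; see also \cite{P}. The
principle of moving weights into a fixed finite set, and then using finite
dimensionality of weight spaces, comes from the work of Chari \cite{C} and
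Chari and Greenstein \cite[\S3.3]{CG}. The latter use minimal dominant weights
and Weyl group translations, and similar counting appears for superalgebras in
\cite[\S3]{Y}. Huang and Luo \cite[Lem.~3.8]{HL} reset the degree by a single
root step, for root vectors which act injectively. What we add is the use of
orthogonal roots to bound the whole support before looking for a highest weight
vector.

In type $A(2m,2n)^{(4)}$, the inducing module is described in \cite{KRY} under
the assumption that $V$ is admissible, that is, has bounded weight
multiplicities. We show that this always holds, and that the inducing module is
always a summand of a loop module. We do not reprove the separate
classification results of \cite[\S3]{KRY} for modules over the quadratic Lie
superalgebra, and we do not use them.

The paper is organized as follows. Section~2 fixes the notation and collects
the facts we need on roots and parabolic induction. Section~3 proves the main
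theorem. Section~4, on which that proof does not depend, deals with
admissibility and loop modules.

\section{Preliminaries}

\subsection{Conventions}
We work over $\CC$. Modules and submodules are $\ZZ_2$-graded. A nonzero
$\ZZ$-graded module is \emph{$\ZZ$-graded simple} if it has no nonzero proper
$\ZZ$-graded submodule. We use the following standard fact
\cite[Prop.~3.6]{K}: an $\fsl$-module on which the Cartan element is
diagonalizable and the two root vectors are locally nilpotent is a direct sum
of finite dimensional simple modules.

\subsection{Twisted affine Lie superalgebras}\label{affine}
This subsection recalls standard structure theory from \cite{vdL}, in the
notation of \cite{KRY}. Throughout, $\LL$ is of one of the types in
Table~\ref{roots}. It is built from a basic classical simple Lie superalgebra
$\sG$ with invariant form $(\cdot,\cdot)$ and an automorphism $\sigma$ of order
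$l\in\{2,4\}$, which restricts to an involution of a Cartan subalgebra $H$. Let
$\zeta$ be a primitive $l$-th root of unity, let $\sG^{[k]}$ be the
$\zeta^k$-eigenspace of $\sigma$, and put $\fh:=H\cap\sG^{[0]}$. Then
\[
\LL=\LL_c\oplus\CC d,\qquad
\LL_c=\bigoplus_{k\in\ZZ}(\sG^{[k]}\otimes t^k)\oplus\CC c,
\]
where $c$ is central, $[d,x\otimes t^j]=jx\otimes t^j$ and
\[
[x\otimes t^j,y\otimes t^k]=[x,y]\otimes t^{j+k}+j\delta_{j+k,0}(x,y)c .
\]

Let $R$ be the root system of $\LL$ with respect to
$\cH:=\fh\oplus\CC c\oplus\CC d$; we count $0$ as a root, with $\LL^0=\cH$. The
null root $\delta$ vanishes on $\fh\oplus\CC c$ and has $\delta(d)=1$. The
induced form on $\cH^*$ satisfies $(\mu,\delta)=\mu(c)$. We have
\[
\ZZ\delta\subseteq R\subseteq\dot R+\ZZ\delta,
\]
where $\dot R$ is the finite set of $\fh$-weights of $\sG$, extended by zero on
$c$ and $d$. The real span of $\dot R$ has an orthogonal basis
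$\epsilon_1,\dots,\epsilon_m,\delta_1,\dots,\delta_n$ of nonisotropic vectors.

A root $\beta$ is \emph{real} if $(\beta,\beta)\neq0$. If moreover
$2\beta\notin R$, then $\LL^{\beta}$ and $\LL^{-\beta}$ are even and one
dimensional, and they generate a copy of $\fsl$. Its Cartan element
$\beta^\vee\in\cH$ satisfies $\mu(\beta^\vee)=2(\mu,\beta)/(\beta,\beta)$.
Table~\ref{roots} lists $r:=m+n$ families of such roots.

\begin{table}[ht]
\caption{Families of real roots whose doubles are not roots}\label{roots}
{\footnotesize\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
Type & Range & $1\le i\le m$ & $1\le p\le n$\\ \hline
$A(2m,2n-1)^{(2)}$ & $m\ge0,\ n\ge1$
 & $2\epsilon_i+(2\ZZ+1)\delta$ & $2\delta_p+2\ZZ\delta$\\ \hline
$A(2m-1,2n-1)^{(2)}$ & $m,n\ge1,\ (m,n)\ne(1,1)$
 & $2\epsilon_i+(2\ZZ+1)\delta$ & $2\delta_p+2\ZZ\delta$\\ \hline
$A(2m,2n)^{(4)}$ & $m,n\ge0,\ (m,n)\ne(0,0)$
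 & $2\epsilon_i+(4\ZZ+2)\delta$ & $2\delta_p+4\ZZ\delta$\\ \hline
$D(m+1,n)^{(2)}$ & $m\ge0,\ n\ge1$
 & $\epsilon_i+\ZZ\delta$ & $2\delta_p+2\ZZ\delta$\\ \hline
\end{tabular}}
\end{table}

Pick one root from each family and call them $\beta_1,\dots,\beta_r$. Then:
\begin{itemize}
\item[(B1)] the $\beta_i$ are pairwise orthogonal, and together with $\delta$
they form a basis of $\sspan_\RR R$;
\item[(B2)] for every $s\in\ZZ$, $\beta_i+4s\delta$ is a real root whose double
is not a root.
\end{itemize}

\begin{deft}
Let $V$ be a module over a subalgebra of $\LL$ containing $\cH$. We call $V$ a
\emph{weight module} if it is the sum of its $\cH$-weight spaces $V^\mu$, and a
\emph{finite weight module} if these are also finite dimensional. We put
$\supp(V):=\{\mu\in\cH^*\mid V^\mu\ne0\}$, and say that $V$ is of \emph{level
zero} if $cV=0$. A finite weight $\LL$-module is \emph{integrable} if every
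real root vector acts locally nilpotently, and \emph{admissible} if the numbers
$\dim V^\mu$ are bounded.
\end{deft}

A simple weight module is generated by one weight vector. Its support therefore
lies in a single coset of the lattice spanned by the roots of the acting
algebra.

\subsection{Parabolically induced modules}
Let $\ff:\sspan_\RR R\to\RR$ be a linear functional. Write $R^+_{\ff}$,
$R^\circ_{\ff}$, $R^-_{\ff}$ for the sets of roots on which $\ff$ is positive,
zero and negative, and $\LL^+_{\ff}$, $\LL^\circ_{\ff}$, $\LL^-_{\ff}$ for the
corresponding sums of root spaces. Given a simple weight
$\LL^\circ_{\ff}$-module $\Omega$, let $\LL^+_{\ff}$ act on it by zero. By the
PBW theorem,
\[
\widetilde\Omega:=U(\LL)\otimes_{U(\LL^\circ_{\ff}\oplus\LL^+_{\ff})}\Omega
=\Omega\oplus\LL^-_{\ff}\widetilde\Omega .
\]
For $\lambda\in\supp(\Omega)$, the function $\mu\mapsto\ff(\mu-\lambda)$ is
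zero on the weights of the first summand and negative on those of the second. A
proper submodule is the sum of its weight spaces and meets $\Omega$ trivially,
so it lies in the second summand. Thus $\widetilde\Omega$ has a unique maximal
submodule. The simple quotient is the \emph{parabolically induced module}
$\Ind^\LL_{\ff}(\Omega)$. The next lemma is well known.

\begin{lem}\label{ind}
Suppose that $V$ is a simple weight $\LL$-module and that
\[
\Omega:=V^{\LL^+_{\ff}}=\{v\in V\mid\LL^+_{\ff}v=0\}
\]
is nonzero. Then $\Omega$ is a simple weight $\LL^\circ_{\ff}$-module and
$V\simeq\Ind^\LL_{\ff}(\Omega)$.
\end{lem}

\begin{proof}
As $\LL^\circ_{\ff}$ normalizes $\LL^+_{\ff}$, it preserves $\Omega$. Let
$v\in\Omega$ be a nonzero $\ZZ_2$-homogeneous weight vector, of weight
$\lambda$. By the PBW theorem $V=U(\LL^-_{\ff})U(\LL^\circ_{\ff})v$, so
$U(\LL^\circ_{\ff})v$ is the sum of those nonzero $V^\mu$ for which
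$\ff(\mu-\lambda)$ is largest. This sum does not depend on $v$. Hence every
such $v$ generates $\Omega$, and $\Omega$ is simple. The natural map
$\widetilde\Omega\to V$ makes $V$ a simple quotient of $\widetilde\Omega$.
\end{proof}

\subsection{Zero-level modules over the sum of the imaginary root spaces}
\label{imag}
This subsection serves only to state the main theorem in the language of
\cite{KRY}, where its contents first appear. Set
\[
\fL:=\bigoplus_{k\in\ZZ}\LL^{k\delta}\quad\text{and}\quad
\sL:=\bigoplus_{0\ne k\in\ZZ}\LL^{k\delta}.
\]
Invariance of the form gives $[\LL^{k\delta},\LL^{-k\delta}]\subseteq\CC c$, so
we may regard $\sL$ as a $\ZZ$-graded subalgebra of $\LL_c/\CC c$. Let $N$ be a
$\ZZ$-graded $\sL$-module and let $\lambda\in\cH^*$ vanish on $c$. Letting
$\cH$ act on $N^k$ by $\lambda+k\delta$, we get a zero-level weight
$\fL$-module $N(\lambda)$, whose submodules are the graded submodules of $N$.
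If $\Omega$ is a zero-level simple weight $\fL$-module and
$\lambda\in\supp(\Omega)$, then $\supp(\Omega)\subseteq\lambda+\ZZ\delta$.
Hence $\Omega=N(\lambda)$ for the $\ZZ$-graded simple $\sL$-module $N$ with
$N^k:=\Omega^{\lambda+k\delta}$.

The \emph{quadratic Lie superalgebra} $\cQ$ of \cite{KRY} has even basis
elements $x_j,y_j$ $(j\in4\ZZ+2)$ and odd basis elements $e_k$
$(k\in2\ZZ+1)$. Up to supersymmetry, its nonzero brackets are
\[
[x_j,e_k]=e_{j+k},\qquad
[e_k,e_{k'}]=\pm y_{k+k'}\quad(k\equiv k'\equiv\pm1\bmod 4).
\]

\begin{lem}\label{quad}
If $\LL$ is not of type $A(2m,2n)^{(4)}$, then $\sL$ is an abelian Lie algebra.
In type $A(2m,2n)^{(4)}$, we have $\sL\simeq\cA\oplus\cQ$ for a $\ZZ$-graded
abelian Lie algebra $\cA$.
\end{lem}

\begin{proof}
For $k\ne0$, we have $\LL^{k\delta}=(C\cap\sG^{[k]})\otimes t^k$, where $C$ is
the centralizer of $\fh$ in $\sG$. Outside type $A(2m,2n)^{(4)}$, no nonzero
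root of $(\sG,H)$ vanishes on $\fh$, so $C=H$. In that type, exactly one pair
$\pm\gamma$ does: $\gamma$ is the odd isotropic root given by the difference of
the middle diagonal entries of the two blocks. So
$C=\fh\oplus H'\oplus\sG^\gamma\oplus\sG^{-\gamma}$, where
$H':=H\cap\sG^{[2]}$.

The automorphism $\sigma$ exchanges the lines $\sG^{\pm\gamma}$, and it has
$\zeta$ as an eigenvalue on their sum because $\delta\in R$. Hence there are
nonzero $E^\pm\in\sG^{\pm\gamma}$ with $e^\pm:=E^+\pm E^-\in\sG^{[\pm1]}$.
Since $[E^+,E^+]=[E^-,E^-]=0$, we get
\[
[e^+,e^-]=0,\qquad [e^+,e^+]=-[e^-,e^-]=2[E^+,E^-]=:y,\qquad
[h,e^\pm]=\gamma(h)e^\mp
\]
for $h\in H$. The element $y\in H'$ is a nonzero multiple of the element of $H$
dual to $\gamma$, so $\gamma(y)=0$. Write $H'=\CC x\oplus\CC y\oplus H''$ with
$\gamma(x)=1$ and $\gamma(H'')=0$. The elements $x\otimes t^{4k+2}$,
$y\otimes t^{4k+2}$ and $e^\pm\otimes t^{4k\pm1}$ span a copy of $\cQ$. The
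spaces $H''\otimes t^{4k+2}$ $(k\in\ZZ)$ and $\fh\otimes t^{4k}$ $(k\ne0)$ span
a central complement $\cA$.
\end{proof}

\section{Zero-level integrable finite weight modules}

We begin with the usual properties of weight strings.

\begin{lem}\label{string}
Suppose that $V$ is an integrable $\LL$-module, $\mu\in\supp(V)$, and $\beta$
is a real root with $2\beta\notin R$.
\begin{itemize}
\item[(i)] The set $\supp(V)\cap(\mu+\ZZ\beta)$ is finite.
\item[(ii)] The number $a:=\mu(\beta^\vee)$ is an integer, and
$\mu-j\beta\in\supp(V)$ for every integer $j$ between $0$ and $a$ inclusive.
\end{itemize}
\end{lem}

\begin{proof}
The space $M:=\bigoplus_{j\in\ZZ}V^{\mu-j\beta}$ is a module over the $\fsl$
attached to $\beta$, and $V^{\mu-j\beta}$ is the eigenspace of $\beta^\vee$ in
$M$ for the eigenvalue $a-2j$. Write $M$ as a direct sum of finite dimensional
simple modules. Each summand has $0$ or $1$ as an eigenvalue, and these two
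eigenspaces of $M$ are finite dimensional. So there are finitely many summands,
which gives (i). A summand having the eigenvalue $a$ has all eigenvalues from
$a$ to $-a$ in steps of two, which gives (ii).
\end{proof}

\begin{Pro}\label{finite}
Suppose that $V$ is an integrable $\LL$-module of level zero whose support lies
in a single coset $\lambda+\ZZ R$. Then $\supp(V)$ is finite modulo
$\ZZ\delta$.
\end{Pro}

\begin{proof}
For $\mu\in\lambda+\ZZ R$, define its coordinates and its degree by
\[
\mu_i:=\mu(\beta_i^\vee)\quad(1\le i\le r),\qquad
\deg\mu:=(\mu-\lambda)(d)\in\ZZ .
\]
By (B1), subtracting $\beta_i$ lowers the $i$-th coordinate by $2$ and fixes
the others, and two elements with the same coordinates differ by $k\delta$,
where $k$ is the difference of their degrees. So it suffices to show that each
coordinate takes finitely many values on $\supp(V)$. It also follows that
\[
F:=\{\nu\in\lambda+\ZZ R\mid \nu_1,\dots,\nu_r\in\{0,1\},\ 0\le\deg\nu\le3\}
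\]
is finite. By Lemma~\ref{string}(i), so is
$X:=\supp(V)\cap\bigcup_{i=1}^r(F+\ZZ\beta_i)$.

Let $\mu\in\supp(V)$ have $\mu_i\ne0$, and let $\varepsilon=\pm1$ be the sign
of $\mu_i$. Applying Lemma~\ref{string}(ii) to each $\beta_j$ with $j\ne i$ in
turn, we get
\[
\mu':=\mu-\sum_{j\ne i}\lfloor\mu_j/2\rfloor\beta_j\in\supp(V).
\]
As the level is zero, $(\mu',\delta)=0$, so
$\mu'((\beta_i+4s\delta)^\vee)=\mu_i$ for every $s\in\ZZ$. By (B2) and
Lemma~\ref{string}(ii),
\[
\xi:=\mu'-\varepsilon(\beta_i+4s\delta)\in\supp(V)\qquad
\text{for every }s\in\ZZ .
\]
All coordinates of
$\nu:=\mu'-\lfloor\mu_i/2\rfloor\beta_i-4\varepsilon s\delta$ are $0$ or $1$,
and we can choose $s$ so that $0\le\deg\nu\le3$. Then $\nu\in F$ and
$\xi\in\nu+\ZZ\beta_i$, so $\xi\in X$. Therefore $\mu_i=\xi_i+2\varepsilon$ has
only finitely many possible values.
\end{proof}

We now obtain the main theorem, \cite[Thm.~4.4]{KRY}. There it is proved for a
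particular choice of functional; here any functional with
$R^\circ_{\ff}=\ZZ\delta$ will do.

\begin{Thm}\label{main}
Let $\LL$ be a twisted affine Lie superalgebra and $V$ a simple integrable
finite weight $\LL$-module of level zero. There exist linear functionals
$\ff:\sspan_\RR R\to\RR$ with $R^\circ_{\ff}=\ZZ\delta$. For each of them,
$\Omega:=V^{\LL^+_{\ff}}$ is a nonzero simple finite weight module over
$\fL=\bigoplus_{k\in\ZZ}\LL^{k\delta}$, and
\[
V\simeq\Ind^\LL_{\ff}(\Omega).
\]
Moreover, $\Omega=N(\lambda)$, where $\lambda\in\supp(\Omega)$ and $N$ is a
$\ZZ$-graded simple module, with finite dimensional homogeneous spaces, over
the algebra $\sL$ of Lemma~\ref{quad}.
\end{Thm}

\begin{proof}
Any $\ff$ which vanishes on $\delta$ and on no element of the finite set
$\dot R\setminus\{0\}$ has $R^\circ_{\ff}=\ZZ\delta$. Now let $\ff$ be any
functional with $R^\circ_{\ff}=\ZZ\delta$, and fix $\mu_0\in\supp(V)$. Since
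$\ff(\delta)=0$, Proposition~\ref{finite} shows that
$\mu\mapsto\ff(\mu-\mu_0)$ takes finitely many values on $\supp(V)$. Let
$\lambda$ be a weight at which it is largest. Then $\lambda+\alpha$ is not a
weight for any $\alpha\in R^+_{\ff}$, so $0\ne V^\lambda\subseteq\Omega$. The
rest is Lemma~\ref{ind} and the first paragraph of \S\ref{imag}.
\end{proof}

\section{Admissibility and loop modules}

Keep $V$, $\ff$, $\Omega$, $\lambda$ and $N$ as in Theorem~\ref{main}, and the
notation $\mu_i$ and $\deg\mu$ from the proof of Proposition~\ref{finite}. The
method of this section is familiar for affine Lie algebras: one finds an
invertible operator of nonzero degree on the highest weight space and extends
it to the module. See \cite{C,CP1} and, for a systematic treatment, \cite{HL}.

\begin{lem}\label{z}
If $\dim V>1$, then for some $q\in4\ZZ\setminus\{0\}$, an element
$z\in\fh\otimes t^q$ acts bijectively on $\Omega$.
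\end{lem}

\begin{proof}
We first show that some $\lambda_i$ is nonzero. Assume not. For
$\mu\in\supp(V)$, Lemma~\ref{string}(ii) shows that
$\mu^*:=\mu-\sum_i\mu_i\beta_i$ is a weight, and (B1) gives
$\ff(\mu^*-\lambda)=-\ff(\mu-\lambda)$. Both $\ff(\mu^*-\lambda)$ and
$\ff(\mu-\lambda)$ are at most $0$, because $V=U(\LL^-_{\ff})\Omega$. Hence
$\ff(\mu-\lambda)=0$ for every weight $\mu$, and $\LL^\pm_{\ff}V=0$. The
$\fh$-weight spaces of $\sG$ of nonzero weight, together with the brackets of
opposite ones, span a nonzero ideal, which must be $\sG$. Splitting these
spaces into eigenspaces of $\sigma$, we find
\[
\LL_c=\LL^+_{\ff}+\LL^-_{\ff}+[\LL^+_{\ff},\LL^-_{\ff}]+\CC c .
\]
So $\LL_cV=0$ and $\dim V=1$, a contradiction.

Fix $i$ with $\lambda_i\ne0$, and take $\beta=\pm\beta_i$ with $\ff(\beta)>0$.
Write $\LL^{\pm\beta}=\CC u^\pm\otimes t^{\pm k}$, where $(u^+,h,u^-)$ is an
$\fsl$-triple in $\sG$ with $h\in\fh$. The elements
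\[
u^\pm_a:=u^\pm\otimes t^{\pm k+4a},\qquad h_a:=h\otimes t^{4a}\qquad(a\in\ZZ)
\]
define an action of the loop algebra of $\fsl$ on $V$. Let
$0\ne v\in\Omega^\lambda$. Every $u^+_a$ kills $v$, so
$p:=\lambda(h)=\pm\lambda_i$ is a positive integer. Using the triple
$(u^+_0,h_0,u^-_0)$ and then the triple $(u^+_1,h_0,u^-_{-1})$, we get
\[
0\ne w:=(u^+_1)^p(u^-_0)^pv\in V^{\lambda+4p\delta}.
\]
Suppose that $h_av=0$ for all $a\ne0$. By the PBW theorem, $\CC v$ is then the
whole $p$-eigenspace of $h_0$ in the module that $v$ generates over this loop
algebra. But $w$ lies in that eigenspace and not in $\CC v$. So some $z:=h_a$
with $a\ne0$ is nonzero on $\Omega$. As an operator, $z$ commutes with $\sL$
and $\fh$, and $[d,z]=4az$. Its kernel and image in $\Omega$ are therefore
$\fL$-submodules, and $z$ is bijective on $\Omega$.
\end{proof}

For a module $U$ over a $\ZZ$-graded Lie superalgebra, the \emph{loop module}
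$L(U):=U\otimes\CC[t^{\pm1}]$ is graded by the powers of $t$, and an element
$x$ of degree $j$ acts by $x(u\otimes t^k):=xu\otimes t^{j+k}$. We grade $V$ by
the degrees of its weights.

\begin{Thm}\label{adm}
Every zero-level simple integrable $\LL$-module $V$ is admissible. If
$\dim V>1$, then the $\ZZ$-graded $\sL$-module $N$ is a direct summand of the
loop module of a finite dimensional simple $\sL$-module. The same holds for $V$
as a $\ZZ$-graded module over $\LL_c/\CC c$.
\end{Thm}

\begin{proof}
We may assume $\dim V>1$. Take $q$ and $z$ from Lemma~\ref{z}. Let $V'$ and
$\Omega'$ be the modules obtained from $V$ and $\Omega$ by letting $d$ act as
$d-q$. Then $z:\Omega\to\Omega'$ is an isomorphism of $\fL$-modules, so
$V\simeq V'$ by Lemma~\ref{ind}. In other words, there is an even
$\LL_c$-module automorphism of $V$ mapping each $V^\mu$ onto
$V^{\mu+q\delta}$. By Proposition~\ref{finite}, $\supp(V)$ is finite modulo
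$q\ZZ\delta$, so $V$ is admissible. The same proposition shows that the
homogeneous spaces of $V$ are finite dimensional.

The remaining argument is standard; compare \cite[Thm.~3.10]{KRY} and
\cite[Prop.~2.2]{HL}. Let $M$ be $N$ or $V$. In both cases $M$ is $\ZZ$-graded
simple, has finite dimensional homogeneous spaces, and has an even module
automorphism $\tau$ of degree $q$. As a vector space, $M/(\tau-1)M$ is
isomorphic to $\bigoplus_{0\le k<|q|}M^k$, so it is nonzero and finite
dimensional. Hence there is a surjection $\pi$ from $M$ onto a finite
dimensional simple module $U$. The map
\[
\psi:M\longrightarrow L(U),\qquad \psi(v):=\pi(v)\otimes t^k\quad(v\in M^k),
\]
is a nonzero graded homomorphism, so it is injective. The $\ZZ$-graded simple
submodules $t^j\psi(M)$ $(j\in\ZZ)$ span $L(U)$. Thus $L(U)$ is completely
reducible as a graded module, and $\psi(M)$ is a direct summand.
\end{proof}

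\begin{rem}
Finite dimensional simple $\sL$-modules are one dimensional outside type
$A(2m,2n)^{(4)}$; for that type they are studied in \cite[\S3]{KRY}. For finite
dimensional simple modules over the twisted loop superalgebra $\LL_c/\CC c$,
see \cite{CM,S}.
\end{rem}

\end{document}
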